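\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Static manifolds with a Robin type boundary condition]
{A short proof of the Cruz--Nunes theorem on static manifolds with a
Robin type boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Nunes bounded the area of the zero set of the potential on a
compact scalar flat static three-manifold with boundary, and showed that
the Euclidean unit ball is the extremal case. We give a short,
self-contained proof of their theorem. One vector field gives both of
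their area bounds at once, and the equality case follows from convexity
in $\mathbb R^3$. We also reprove their characterization of the
Schwarzschild region inside the photon sphere, without the positive mass
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider, on a Riemannian manifold $(M,g)$, the equation
\begin{equation}\label{static}
\Hess V-(\Delta V)g-V\Ric=0 .
\end{equation}
Its solutions form the kernel of the adjoint of the linearized scalar
curvature, and they are the lapse functions of static vacuum spacetimes
with a cosmological constant \cite{FM,Cor}. If there is a solution
$V\not\equiv0$, then $M$ is called \emph{static} and $V$ is called a
\emph{static potential}. The model for the results discussed here is the
following area bound, which we recall only as background.

\begin{theorem}[Boucher--Gibbons--Horowitz \cite{BGH}, Shen \cite{Shen}]
On a closed oriented static three-manifold of scalar curvature $6$, a
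connected zero set $V^{-1}(0)$ is a sphere of area at most $4\pi$. The
value $4\pi$ occurs only for the unit round three-sphere.
\end{theorem}

Now let $\partial M\neq\emptyset$. We write $\nu$ for the outward unit
normal, $\Pi(Y,Y')=\langle\nabla_Y\nu,Y'\rangle$ for the second
fundamental form, $H$ for its trace, and $R$ for the scalar curvature of
$M$. By linearizing the pair $(R,H)$, Cruz and Vit\'orio \cite{CV} were
led to add to \eqref{static} the condition
\begin{equation}\label{robin}
V_\nu\, g=V\,\Pi\quad\text{on }T\partial M,
\qquad\text{where } V_\nu=\partial V/\partial\nu .
\end{equation}
One calls $M$ a \emph{static manifold with boundary} if some
$V\not\equiv0$ satisfies both \eqref{static} and \eqref{robin}. The unit
ball $B^3\subset\mathbb R^3$, with a nonzero linear function, is an
example. All ambient manifolds below are smooth and connected.

Our purpose is to give a simpler proof of the main theorem of \cite{CN}.

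\begin{theorem}[Cruz--Nunes {\cite[Theorem 2]{CN}}]\label{main}
Assume that $(M^3,g)$ is a compact oriented static manifold with
boundary, that $R=0$ and $H=2$, and that the zero set $\Sigma$ of its
potential $V$ is connected.
\begin{itemize}
\item[(i)] If $\Sigma$ meets $\partial M$, it is a totally geodesic free
boundary disk and $|\Sigma|\le\pi$. The area equals $\pi$ exactly when
$M$ is isometric to $B^3$ and $V(x)=\langle x,v\rangle$ with
$v\in\mathbb R^3\setminus\{0\}$.
\item[(ii)] If $\Sigma$ does not meet $\partial M$, it is a totally
geodesic sphere and $|\Sigma|<2\pi$.
\end{itemize}
\end{theorem}

Here \emph{free boundary} means that $\partial\Sigma$ lies in
$\partial M$ and that $\Sigma$ is orthogonal to $\partial M$ there.

The proof in \cite{CN} starts from a structure proposition that uses
unique continuation and the Codazzi equation. It then treats (i) and (ii)
separately, each by Schoen's Pohozaev identity \cite{S} followed by
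Green's formula. Its equality case relies on two further facts about
flat manifolds with convex boundary: the boundary is connected, and a
round boundary forces a ball. We know of no other proof. Medvedev
\cite{M1,M2} has since obtained related identities and a version for
positive scalar curvature.

We apply the divergence theorem to the single vector field
\[
X=\Ric(\nabla V)+2\nabla V .
\]
The second term makes the normal component of $X$ along $\partial M$
exactly $-\Delta_{\partial M}V$. With $V$ scaled so that $|\nabla V|=1$
on $\Sigma$, this gives
\begin{equation}\label{key}
\int_{\{V\ge0\}}V|\Ric|^2=2\pi\chi(\Sigma)-2|\Sigma| ,
\end{equation}
whether or not $\Sigma$ has boundary. If the left side vanishes, the
universal cover of $M$ is a convex set in $\mathbb R^3$ bounded by a unit
sphere. This settles the rigidity in (i) and the strictness in (ii)
together. The complete proof is in Sections \ref{prelim} and
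\ref{proofmain}. It needs no Pohozaev identity, unique continuation,
Codazzi equation or earlier rigidity theorem.

Combining the Bianchi identity with Gauss--Bonnet is an idea of
\cite{BGH,Shen} (see also \cite{A}), and \eqref{key} is implicit in the
computations of \cite{CN}. Our contribution is the shorter route to
\eqref{key} and from it to the theorem. The passage from local to global
convexity is the classical argument of Tietze and Nakajima.

\begin{example}[\cite{CN}]\label{schw}
Let $\overline g$ be the unit round metric on $\mathbb S^2$. For $m>0$,
the Schwarzschild data
\[
V_m=(1-2m/r)^{1/2},\qquad g_m=V_m^{-2}dr^2+r^2\overline g
\]
on $[2m,3m]\times\mathbb S^2$ satisfy \eqref{static} with $R=0$. They
satisfy \eqref{robin} on the photon sphere $r=3m$, where
$H=2/(3\sqrt3\,m)$. Doubling across $r=2m$, with $V_m$ extended as an odd
function, gives an instance of (ii) when $m=1/(3\sqrt3)$.
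\end{example}

Cruz and Nunes also characterized this example.

\begin{theorem}[Cruz--Nunes {\cite[Theorem 3]{CN}}]\label{second}
Assume that $(M^3,g)$ is a compact orientable static manifold with
boundary, that $R=0$ and $H>0$, and that $\Sigma=V^{-1}(0)$ is connected
and lies in $\inte M$. For a component $\Omega$ of $M\setminus\Sigma$,
put $S=\Omega\cap\partial M$.
\begin{itemize}
\item[(i)] $S$ is nonempty and connected.
\item[(ii)] $S$ is a sphere of constant mean curvature $H_S$, and
$H_S^2|S|\le16\pi/3$. Equality occurs exactly when $\overline\Omega$ is
isometric to $([2m,3m]\times\mathbb S^2,g_m)$ with
$m=2/(3\sqrt3\,H_S)$ and $V$ is a multiple of $V_m$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{second} in \cite{CN} builds a Ricci flat
four-manifold for (i). For the rigidity in (ii) it uses gluing, conformal
doubling \cite{BM} and a low regularity positive mass theorem. In Section
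\ref{proofsecond}, which is not needed for Theorem \ref{main}, we replace
the first construction by Frankel's argument \cite{F} carried out in $M$
itself. We replace the second by a weighted version of $X$, which belongs
to Robinson's family of vector fields \cite{R}. That family was applied
to the exterior of photon surfaces in \cite{CCF,CCLS}. The area
inequality in (ii) is proved as in \cite{CN}.
\end{remark}

\section{Preliminaries}\label{prelim}

From now on $(M^3,g)$ is a compact static manifold with boundary, $R=0$,
$\Sigma=V^{-1}(0)$ and $h=H/2$. Taking traces in \eqref{static} and
\eqref{robin} gives
\begin{equation}\label{eqs}
\Delta V=0,\quad \Hess V=V\Ric\quad\text{in }M,
\qquad V_\nu=hV\quad\text{on }\partial M .
\end{equation}

\begin{proposition}\label{basic}
\leavevmode
\begin{itemize}
\item[(a)] $\Sigma$ is a compact totally geodesic surface with boundary
$\Sigma\cap\partial M$, along which it is orthogonal to $\partial M$. On
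$\Sigma$, the function $|\nabla V|$ is positive and locally constant.
\item[(b)] On $\partial M$ we have $\Pi=hg$, and $\Ric(Y,\nu)=Y(h)$ for
all tangent vectors $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Along any curve $c$, the pair $(V,\nabla V)$ solves the linear system
\[
V'=\langle\nabla V,c'\rangle,\qquad \nabla_{c'}\nabla V=V\Ric(c').
\]
If the pair vanished at one point it would vanish everywhere. So
$\nabla V\ne0$ on $\Sigma$. On $\Sigma\cap\partial M$ we have $V_\nu=0$,
so the normal $\nabla V$ of $\Sigma$ is tangent to $\partial M$. The
remaining claims hold because $\Hess V=0$ on $\Sigma$.

(b) By (a), $V\ne0$ on a dense subset of $\partial M$, so a common factor
$V$ can be cancelled there. Thus \eqref{robin} gives $\Pi=hg$.
Differentiating $\langle\nabla V,\nu\rangle=hV$ along $Y$ then gives
$V\Ric(Y,\nu)+hY(V)=VY(h)+hY(V)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

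Here $h=1$. Since $\int_{\partial M}V=\int_M\Delta V=0$, the set $\Sigma$
is nonempty. As it is connected, we can scale $V$ so that $|\nabla V|=1$
on $\Sigma$. The boundary of $M_+=\{V\ge0\}$ consists of $\Sigma$ and
$S=M_+\cap\partial M$. These meet orthogonally along
$\Gamma=\partial\Sigma=\partial S$, which may be empty.

\subsection*{The area bounds}
Let $X=\Ric(\nabla V)+2\nabla V$. The Bianchi identity gives
$\Div\Ric=\frac12dR=0$, so by \eqref{eqs}
\[
\Div X=\langle\Ric,\Hess V\rangle+2\Delta V=V|\Ric|^2 .
\]
On $\Sigma$, the outward normal of $M_+$ is $-\nabla V$. The Gauss
equation says that the curvature of $\Sigma$ is
$K=-\Ric(\nabla V,\nabla V)$, so
\[
\langle X,-\nabla V\rangle=K-2 .
\]
On $S$, Proposition \ref{basic}(b) and $V_\nu=V$ give
$\Ric(\nabla V,\nu)=V\Ric(\nu,\nu)=\Hess V(\nu,\nu)$. Since
$0=\Delta V=\Delta_SV+2V_\nu+\Hess V(\nu,\nu)$, we get
\begin{equation}\label{flux}
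\langle X,\nu\rangle=\Hess V(\nu,\nu)+2V_\nu=-\Delta_SV .
\end{equation}
The outward conormal of $S$ along $\Gamma$ is $-\nabla V$, so
$-\int_S\Delta_SV=|\Gamma|$. The outward conormal of $\Sigma$ is $\nu$,
so $\Gamma$ has geodesic curvature $1$ in $\Sigma$, because $\Pi=g$. The
divergence theorem and Gauss--Bonnet now give \eqref{key}:
\[
\int_{M_+}V|\Ric|^2=\int_\Sigma K+|\Gamma|-2|\Sigma|
=2\pi\chi(\Sigma)-2|\Sigma| .
\]
Hence $0<|\Sigma|\le\pi\chi(\Sigma)$. The surface $\Sigma$ is two-sided
in an oriented manifold, so it is orientable. It is therefore a disk with
$|\Sigma|\le\pi$ if $\Gamma\ne\emptyset$, and a sphere with
$|\Sigma|\le2\pi$ if $\Gamma=\emptyset$.

\subsection*{The equality case}
Suppose that $|\Sigma|=\pi\chi(\Sigma)$. Applying \eqref{key} to $V$ and
to $-V$ gives $\Ric=0$, so the three-manifold $M$ is flat. Its universal
cover $\widetilde M$ has a parallel orthonormal coframe. Parallel forms
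are closed, so this coframe is the differential of a local isometry
$F:\widetilde M\to\mathbb R^3$.

The equation $\Pi=g$ says that $F-dF(\nu)$ is constant on each component
of $\partial\widetilde M$. So $F$ maps each such component, which is
complete, onto a unit sphere, with $\nu$ pointing out of the sphere. In
particular, every point of $\widetilde M$ has a neighborhood that $F$
maps isometrically onto a convex set. Thus $F$ sends shortest paths to
straight segments. By completeness, any two points of $\widetilde M$ are
joined by a shortest path. Hence $F$ is an isometry onto a closed convex
set. The boundary of this set contains a unit sphere, so the set is a
unit ball. Every deck transformation fixes the center of the ball and is
therefore trivial. So $M=B^3$.

Finally, $\Hess V=0$ gives $V=\langle x,v\rangle+c$, and $V_\nu=V$ gives
$c=0$. Then $\Sigma$ is an equatorial disk, so equality cannot occur in
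case (ii). Conversely, an equatorial disk has area $\pi$. \qed

\section{Proof of Theorem \ref{second}}\label{proofsecond}

Since $\int_{\partial M}hV=0$, the set $\Sigma$ is nonempty. It is
connected and $V$ changes sign across it, so the components of
$M\setminus\Sigma$ are $\{V>0\}$ and $\{V<0\}$. We may take
$\Omega=\{V>0\}$. Let $\kappa>0$ be the value of $|\nabla V|$ on
$\Sigma$. Because $V$ is harmonic,
\begin{equation}\label{smarr}
\int_SV_\nu=\kappa|\Sigma| ,
\end{equation}
and in particular $S\neq\emptyset$.

\subsection*{Connectedness}
Suppose that $S$ is disconnected. Among the curves in $\overline\Omega$
that join different components of $S$, choose a shortest one,
$\gamma:[0,\ell]\to\overline\Omega$, with unit speed. It meets $S$ only
at its ends. Since $\Sigma$ is totally geodesic, $\overline\Omega$ is
locally convex along $\Sigma$. So $\gamma$ is a geodesic, orthogonal to
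$S$ at both ends. It avoids $\Sigma$, for otherwise it would be tangent
to $\Sigma$ and hence contained in it.

Put $f=V\circ\gamma>0$ and $a=h(\gamma(0))+h(\gamma(\ell))>0$. By
\eqref{eqs},
\[
\int_0^\ell\Ric(\gamma',\gamma')=\int_0^\ell\frac{f''}{f}
=a+\int_0^\ell\Big(\frac{f'}{f}\Big)^2>0 .
\]
The second variations of length along two parallel orthonormal normal
fields add up to $-\int_0^\ell\Ric(\gamma',\gamma')-2a<0$. This
contradicts minimality and proves (i).

\subsection*{The area bound}
The Codazzi equation gives $\Ric(Y,\nu)=(\Div_S\Pi-dH)(Y)=-Y(h)$ on $S$.
Comparing with Proposition \ref{basic}(b), we see that $h$ is constant on
$S$. Scale $g$ so that $h=1$ there. The Gauss equation reads
$K_S=1-\Ric(\nu,\nu)$, so \eqref{flux} becomes $\Delta_SV=(K_S-3)V$.
Dividing by $V$ and integrating, we obtain
\[
3|S|+\int_S\frac{|\nabla_SV|^2}{V^2}=2\pi\chi(S).
\]
Thus $S$ is a sphere and $H_S^2|S|=4|S|\le16\pi/3$.

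\subsection*{The equality case}
The region in Example \ref{schw} gives equality. Conversely, suppose that
$|S|=4\pi/3$. Then $V$ is constant on $S$, so $K_S=3$ and
$\Ric(\nu,\nu)=-2$. Scale $V$ so that $V=1/\sqrt3$ on $S$, and put
$m=1/(3\sqrt3)$. Both sides of \eqref{smarr} then equal $4\pi m$, and
$0\le V\le1/\sqrt3$ on $\overline\Omega$ by the maximum principle. Define
\[
W=|\nabla V|^2,\qquad D=1-V^2,\qquad
\phi=\frac{1+V^2}{D^3},\qquad\psi=\frac{2+4V^2}{D^4},
\]
\[
Z=\phi\Ric(\nabla V)+\psi W\nabla V,\qquad
E=\Ric+\frac2D\,(3\,dV\otimes dV-Wg).
\]
As functions of $V$, the weights satisfy $\phi'+2V\psi=12V\phi/D$ and
$\psi'=24V\phi/D^2$. Using $\nabla W=2V\Ric(\nabla V)$, we find
\[
\Div Z=V\phi\Big(|\Ric|^2+\frac{12}{D}\Ric(\nabla V,\nabla V)
+\frac{24}{D^2}W^2\Big)=V\phi\,|E|^2 .
\]
The outward normal component of $Z$ is $\kappa K-2\kappa^3$ on $\Sigma$.
On $S$ we have $\phi=9/2$, $\psi=135/8$ and $W=1/3$, so it is
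$-27V/8=-V_\nu/(8m^2)$. By Gauss--Bonnet, $\chi(\Sigma)\le2$ and
\eqref{smarr},
\[
\int_\Omega V\phi\,|E|^2\le4\pi\kappa-8\pi m\kappa^2-\frac{\pi}{2m}
=-\frac{\pi}{2m}(1-4m\kappa)^2 .
\]
Hence $E=0$, and therefore
\begin{equation}\label{hess}
\Hess V=\frac{2V}{D}\,(Wg-3\,dV\otimes dV).
\end{equation}
It follows that $dW=-8VD^{-1}W\,dV$. So $W/D^4$ is constant, and its
value on $S$ is $1/(16m^2)$. In particular $V$ has no critical points.
The flow of $\nabla V/W$ identifies $\overline\Omega$ with
$[0,1/\sqrt3]\times S$, and
\[
g=\frac{16m^2}{D^4}\,dV^2+g_V,\qquad
\partial_Vg_V=\frac{4V}{D}\,g_V ,
\]
where the second equation comes from \eqref{hess}. Thus $D^2g_V$ does not
depend on $V$. The sphere $S$ is round of radius $1/\sqrt3=3m$, and
$D=2/3$ on it, so $g_V=(2m/D)^2\,\overline g$. In the coordinate
$r=2m/D\in[2m,3m]$ we obtain $V=V_m$ and $g=g_m$. \qed

\end{document}
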